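# The long-time limit of the continuous coagulation–fragmentation equation with detailed balance, at fixed or variable temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper, we identify the equilibrium selected by the continuous coagulation–fragmentation equation with detailed balance and weak fragmentation. Weak convergence to some equilibrium has been known since 2003, but the identification has been available only for discrete cluster sizes. We prove that every solution with finite initial entropy converges, in relative entropy, to the equilibrium that minimizes a Legendre transform of the entropy. At fixed temperature, this gives the Ball–Carr–Penrose dichotomy: no mass is lost up to the critical mass, and exactly the excess is lost above it. The result covers the constant, sum, shear and Brownian kernels with a surface energy, and it needs no moment of order higher than one. It also holds when the heat of reaction changes the temperature, and it then determines the final temperature.

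## 1. Introduction

The coagulation–fragmentation equation describes droplets, aerosols and polymers that merge and split [4]. It is the mass-action system of the reactions
$$(x)+(y)\rightleftharpoons(x+y),$$
a network with one species for each size $x>0$. Under detailed balance, its equilibria form a family $Q(x)e^{\mu x}$, and a relative entropy decreases along solutions.

In a finite detailed balanced network, the conservation laws single out one positive equilibrium. Here they need not do so, because mass that is conserved at every finite time may drift to infinite sizes as $t\to\infty$. A standard example has the coagulation rate $x^\lambda+y^\lambda$ and $Q(x)=e^{-\sigma x^{2/3}}$, where the exponent is a surface energy. Its equilibria carry at most the *critical mass* $\rho_s=\int xQ\,dx$. One expects a solution of mass $\rho$ to converge to the equilibrium of mass $\min(\rho,\rho_s)$.

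For discrete sizes, this picture was established for the Becker–Döring equations by Ball, Carr and Penrose [3] and by Ball and Carr [2]. Carr and da Costa [7] extended it to generalized Becker–Döring equations. Cañizo [6] proved it for the full discrete system, with sublinear kernels and a moment condition on the data. Scholten [11] has recently studied the selection problem for a two-component Becker–Döring system.

Less is known for continuous sizes. If fragmentation is strong enough to bound a superlinear moment, no mass escapes and the limit is fixed by mass conservation. The constant kernels of Aizenman and Bak [1] are the basic example, and [5] is a recent convergence result without detailed balance. Laurençot and Mischler [10] proved weak convergence to an equilibrium under detailed balance. Cañizo [6, Section 1] records the identification of that equilibrium as unresolved, and to our knowledge it has remained so for weak fragmentation. The discrete proofs read the chemical potential from the monomer concentration, and they use the fact that each concentration is bounded by the mass. The continuous equation has no monomers, and its densities can concentrate.

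We solve this problem for the continuous counterpart of Cañizo's class of kernels, enlarged to allow linear growth and singularities at small sizes (Theorem 4.3 and Corollary 4.4). We also allow the temperature to vary.

The guiding idea comes from the work of Fang, van der Schaft and Gao [8] on finite non-isothermal networks. They treat the internal energy as a state variable, use the availability of the entropy as a Lyapunov function, and find the equilibrium by minimizing its Legendre transform. We use the same construction. In our setting the minimizer can lie on the boundary of the domain, which is how mass is lost.

A second borrowed idea, due to Cañizo [6] and inspired by Jabin and Niethammer [9], is to compare the dissipation with the speed at which clusters grow. The main new ingredient is Proposition 4.2. It extracts a chemical potential from a density with small dissipation, and it controls both the mass and the entropy of large clusters.

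Section 2 sets up the model, and Section 3 establishes its dissipativeness. Section 4 identifies the limit, and Section 5 concludes. The appendices contain notation, elementary inequalities and the longer proofs.

## 2. Non-isothermal coagulation–fragmentation networks

### 2.1. Dynamic model

Let $f(t,x)\ge0$ be the density of clusters of size $x>0$, and let $T(t)>0$ be the temperature. The rates $a(x,y,T)\ge0$ and $b(x,y,T)\ge0$ are measurable and symmetric in $(x,y)$. The net reaction rate is
$$W(x,y)=a(x,y,T)f(x)f(y)-b(x,y,T)f(x+y).$$
The density evolves by
$$\partial_tf(x)=\frac12\int_0^xW(x-y,y)\,dy-\int_0^\infty W(x,y)\,dy.\tag{2.1}$$

A cluster of size $x$ has energy $\varepsilon(x)$ and entropy $s(x)$. The vessel and its contents have a constant heat capacity $C_V>0$, and they exchange heat with a bath at temperature $T_e>0$:
$$U=C_VT+\int\varepsilon f\,dx,\qquad \dot U=h\,(T_e-T),\qquad h\ge0.\tag{2.2}$$
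The system is isolated if $h=0$. If also $\varepsilon\equiv0$, then $T$ is constant and (2.1) is the classical equation.

Fix $\alpha\in[0,1)$ and $\lambda\in[0,1]$, and put
$$w(x)=x^{-\alpha}+x,\qquad \|f\|_w=\int w|f|\,dx.$$

**Definition 2.1.** An *initial state* is a pair $(f^0,T^0)$ with $f^0\ge0$, $T^0>0$ and
$$\|f^0\|_w<\infty,\qquad \int f^0|\log f^0|\,dx<\infty,\qquad \rho:=\int xf^0\,dx>0.$$
Its energy is denoted by $U^0$. A *solution* on $[0,t_*)$ is a pair $(f,T)$ starting from an initial state, with $f\ge0$, $\|f(t)\|_w$ locally bounded, and $T$ continuous and positive. It must satisfy (2.1), integrated in time, in $L^1(0,\infty)$, together with (2.2). Unless stated otherwise, $t_*=\infty$.

### 2.2. Thermodynamic and kinetic constraints

The conditions below are required for every compact interval $I\subset(0,\infty)$ of temperatures. The constant $K$ and the functions $\omega,g,\zeta$ may depend on $I$.

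**Condition 1 (detailed balance).** The functions $\varepsilon$ and $s$ are continuous on $[0,\infty)$. With $G(x,T)=\varepsilon(x)/T-s(x)$ and $Q=e^{-G}$,
$$a(x,y,T)\,Q(x,T)\,Q(y,T)=b(x,y,T)\,Q(x+y,T).$$

**Condition 2 (surface energy).** Both $\varepsilon(x)$ and $s(x)$ are $o(x)$ as $x\to\infty$, and $|\varepsilon(x+y)-\varepsilon(x)|\le K(1+y)$. Moreover,
$$\omega(R):=\sup_{x\ge R,\ 0<y<1,\ T\in I}\big(G(x-y,T)-G(x,T)\big)_+\longrightarrow0\qquad(R\to\infty).$$

Terms linear in $x$ can be removed from $\varepsilon$ and $s$ without changing the dynamics, so Condition 2 allows bulk energies as well. Its last requirement holds if $Q(x-y,T)/Q(x,T)\to1$ uniformly, as in [3], or if $Q$ is nonincreasing in $x$, as in [6].

**Condition 3 (growth and weak fragmentation).** The rate $a$ is $C^1$ in $T$. For $0<y\le x$ and $T\in I$,
$$a+|\partial_Ta|\le K(1+y^{-\alpha})(1+x)^\lambda,\qquad b\le(1+x+y)\,g(y),$$
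where $0\le g\le Kw$ and $\int wg\,dy<\infty$.

**Condition 4 (interaction with small clusters).** There is a continuous function $\zeta>0$ on $(0,1)$ such that
$$a(x,y,T)\ge\zeta(y)(1+x)^\lambda\qquad(x>0,\ 0<y<1,\ T\in I).$$

This is the continuous form of Hypothesis 5 in [6].

**Example 2.2.** Let $s$ be constant, and let $\varepsilon(x)=\varepsilon_0+\sigma x^\nu$ with $\varepsilon_0\ge0$, $\sigma>0$ and $0<\nu<1$. Let $a$ be a positive $C^1$ function of $T$ times one of the following kernels, and define $b$ by Condition 1.

| Kernel | Formula | $\alpha$ | $\lambda$ |
|---|---|---|---|
| constant or sum | $x^\lambda+y^\lambda$ | $0$ | any in $[0,1]$ |
| shear | $(x^{1/3}+y^{1/3})^3$ | $0$ | $1$ |
| Brownian | $(x^{1/3}+y^{1/3})(x^{-1/3}+y^{-1/3})$ | $1/3$ | $1/3$ |

For $y\le x$ we have $x^\nu+y^\nu-(x+y)^\nu\ge(1-\nu)y^\nu$. Hence Conditions 1–4 hold, with $g(y)=K(1+y^{-\alpha})e^{-cy^\nu}$ and $\zeta(y)=cy^\lambda$ for some $c>0$.

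### 2.3. Invariant manifolds

Write $\Delta\varphi(x,y)=\varphi(x+y)-\varphi(x)-\varphi(y)$.

**Proposition 2.3.** Assume Conditions 1–3. Suppose that $|\varphi(x)|\le K(1+x)$ and $|\varphi(x+y)-\varphi(x)|\le K(1+y)$. Then, along every solution, $\int\varphi f\,dx$ is locally Lipschitz in time and
$$\frac{d}{dt}\int\varphi f\,dx=\frac12\iint\Delta\varphi\,W\,dx\,dy.\tag{2.3}$$
In particular, $\int xf\,dx\equiv\rho$, and $T$ is locally Lipschitz.

*Proof.* We have $1+x\le2w(x)$ and $(1+y)(1+y^{-\alpha})\le4w(y)$. Condition 3 therefore gives
$$\iint(1+x\wedge y)\big[af(x)f(y)+bf(x+y)\big]\,dx\,dy\le K\big(\|f\|_w^2+\|f\|_w\big).\tag{2.4}$$
For bounded $\varphi$, (2.3) follows from Fubini's theorem. In general, apply it to $\varphi_R(x)=\varphi(x\wedge R)$. Since $|\Delta\varphi_R|\le K(1+x\wedge y)$ uniformly in $R$, we can let $R\to\infty$ by (2.4). The last assertions follow by taking $\varphi=x$ and $\varphi=\varepsilon$. ∎

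## 3. The availability function and dissipativeness

### 3.1. The availability function

For $p,q\ge0$, set
$$\eta(p|q)=p\log\frac pq-p+q,\qquad \Psi(p,q)=(p-q)\log\frac pq.$$
The entropy and the entropy production are
$$S(f,T)=C_V\log T-\int f(\log f-s-1)\,dx,$$
$$D(f,T)=\frac12\iint\Psi\big(af(x)f(y),\,bf(x+y)\big)\,dx\,dy.$$

For an inverse temperature $\beta>0$ and $\mu\in\mathbb R$, put
$$M_{\beta,\mu}(x)=e^{s(x)-\beta\varepsilon(x)+\mu x},\qquad P(\beta,\mu)=\int M_{\beta,\mu}\,dx.$$
By Condition 2, $P$ is finite for $\mu<0$ and infinite for $\mu>0$. When $P(\beta,\mu)<\infty$, the *availability function* is
$$\mathcal A_{\beta,\mu}(f,T)=\int\eta(f|M_{\beta,\mu})\,dx+C_V\big(\beta T-1-\log(\beta T)\big)\ge0.\tag{3.1}$$
For a state of mass $\rho$ and energy $U$, expanding the logarithm gives
$$\mathcal A_{\beta,\mu}=-S+\beta U-\mu\rho+P(\beta,\mu)-C_V(1+\log\beta).\tag{3.2}$$

The admissible reference parameters form the set
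$$\mathfrak D=\begin{cases}(0,\infty)\times\mathbb R,&h=0,\\ \{1/T_e\}\times\mathbb R,&h>0.\end{cases}$$

### 3.2. Dissipativeness and its consequences

**Theorem 3.1.** Assume Conditions 1–3, and let $(\beta,\mu)\in\mathfrak D$ with $P(\beta,\mu)<\infty$. Every solution on $[0,t_*)$ satisfies, for $0\le t_0\le t_1<t_*$,
$$\mathcal A_{\beta,\mu}(t_1)+\int_{t_0}^{t_1}\mathcal D\,dt\le\mathcal A_{\beta,\mu}(t_0)<\infty,\qquad \mathcal D:=D+h\frac{(T-T_e)^2}{TT_e}.$$

*Proof.* See Appendix C.1. ∎

To measure the mass in large clusters, let $\psi_N(x)=x^2/N$ for $x\le N$ and $\psi_N(x)=2x-N$ for $x\ge N$. Put $Y_N(t)=\int\psi_Nf\,dx$. Then $\int_N^\infty xf\,dx\le Y_N$, and $Y_N(t)\to0$ as $N\to\infty$ for each fixed $t$.

**Corollary 3.2.** Assume Conditions 1–3. Along every solution, $T$ stays in a compact interval $I\subset(0,\infty)$, and $f$ is bounded and uniformly integrable in $L^1$. For $N\ge1$,
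$$\dot Y_N\le KN^{\lambda-1}\qquad\text{and}\qquad\dot Y_N\le K(N^{-1}+Y_N).\tag{3.3}$$
These bounds depend on the rates only through the upper bounds in Condition 3.

*Proof.* Apply Theorem 3.1 with some $(\beta,-1)\in\mathfrak D$. The second term of (3.1) confines $T$. By (B.2), for every measurable set $E$ and every $\theta>0$,
$$\theta\int_Ef\,dx\le\mathcal A_{\beta,-1}(0)+(e^\theta-1)\int_EM_{\beta,-1}\,dx.$$
This gives boundedness and uniform integrability.

Next use (2.3) with $\varphi=\psi_N$. By (B.5), fragmentation contributes a nonpositive term, and
$$\dot Y_N\le\frac KN\int(x\wedge N)(1+x)^\lambda f\,dx\int y(1+y^{-\alpha})f\,dy.$$
The last integral is bounded, since $y(1+y^{-\alpha})\le1+2y$. The two estimates now follow from
$$(x\wedge N)(1+x)^\lambda\le x(1+N)^\lambda,\qquad (x\wedge N)(1+x)\le x+N\psi_N(x).\qquad∎$$

**Proposition 3.3.** Under Conditions 1–3, every initial state has a solution on $[0,\infty)$.

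*Proof.* See Appendix C.2. ∎

## 4. Global asymptotic behavior

### 4.1. Legendre transformation and the proof scheme

By (3.1) and (3.2), the function $P(\beta,\mu)-C_V(1+\log\beta)$ is the supremum of $S-\beta U+\mu\int xf\,dx$ over all states. It is thus the Legendre transform of $-S$. As in [8], we shift it by the data of the initial state:
$$\mathcal L(\beta,\mu)=P(\beta,\mu)-C_V(1+\log\beta)+\beta U^0-\mu\rho.$$

Along a solution, either $U\equiv U^0$ or all points of $\mathfrak D$ have the same $\beta$. Hence (3.2) gives
$$\mathcal A_{\beta,\mu}(t)-\mathcal A_{\beta',\mu'}(t)=\mathcal L(\beta,\mu)-\mathcal L(\beta',\mu')\tag{4.1}$$
for any two points of $\mathfrak D$ at which $P$ is finite.

**Proposition 4.1.** Under Conditions 1 and 2, $\mathcal L$ has a unique minimizer $(\beta^*,\mu^*)$ in $\mathfrak D$, and $\mu^*\le0$.

*Proof.* The function $\mathcal L$ is finite for $\mu<0$ and infinite for $\mu>0$. It is lower semicontinuous by Fatou's lemma. It is strictly convex where finite, because $P$ is convex, $P$ is strictly convex in $\mu$, and $-\log\beta$ is strictly convex.

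Evaluating (3.1) and (3.2) at the initial state gives
$$\mathcal L(\beta,\mu)\ge S(f^0,T^0)+C_V\big(\beta T^0-1-\log(\beta T^0)\big).$$
So $\beta$ stays in a compact subset of $(0,\infty)$ on each sublevel set. There $\mathcal L\ge-\mu\rho-K$, so $\mu$ is bounded too. The sublevel sets are therefore compact, and the claim follows. ∎

Identity (4.1) reduces the problem to finding a single sequence of times along which *some* availability function tends to zero. Since all availability functions are nonnegative, its parameters must minimize $\mathcal L$. Monotonicity then gives convergence along all times.

To find the sequence, we use that mass needs a time of order $N^{1-\lambda}$ to reach size $N$, by (3.3). The dissipation is integrable, so at some moment in such a period it is much smaller than $N^{\lambda-1}$. The next proposition shows that this suffices.

### 4.2. Convergence to the selected equilibrium

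**Proposition 4.2.** Assume Conditions 1, 2 and 4. Let $f_n\ge0$ have mass $\rho>0$ and be bounded in $L^1$, and let $T_n\to\bar T\in(0,\infty)$. Suppose that, for some $N_n\to\infty$,
$$N_n^{1-\lambda}D(f_n,T_n)\to0,\qquad \int_{N_n}^\infty xf_n\,dx\to0.$$
Then there are a subsequence and $\bar\mu\le0$ such that $\bar M=M_{1/\bar T,\bar\mu}$ is integrable and
$$\int\eta(f_n|\bar M)\,dx\to0.$$
Moreover, $m=\rho-\int x\bar M\,dx$ satisfies $m\ge0$ and $\bar\mu m=0$.

*Proof.* See Appendix C.3. ∎

**Theorem 4.3.** Assume Conditions 1–4, and put $M^*=M_{\beta^*,\mu^*}$. Every solution satisfies
$$\mathcal A_{\beta^*,\mu^*}\big(f(t),T(t)\big)\to0\qquad(t\to\infty).$$
Moreover:

1. $T(t)\to1/\beta^*$, and $f(t)\to M^*$ strongly in $L^1(0,\infty)$.
2. The lost mass $m=\rho-\int xM^*\,dx$ satisfies $m\ge0$ and $\mu^*m=0$.
3. $\int x|f(t)-M^*|\,dx\to0$ if and only if $m=0$.
4. If $h=0$, then $C_V/\beta^*+\int\varepsilon M^*\,dx=U^0$.

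*Proof.* By Theorem 3.1, $\int_0^\infty\mathcal D\,dt<\infty$. For each $n\ge1$, first choose $\tau_n\ge n$ and then $N_n\ge n$ such that
$$\int_{\tau_n}^\infty\mathcal D\,dt\le n^{-2},\qquad Y_{N_n}(\tau_n)\le n^{-1}.$$
The interval $[\tau_n,\tau_n+N_n^{1-\lambda}/n]$ contains a time $t_n$ with
$$\mathcal D(t_n)\le N_n^{\lambda-1}/n.$$
By (3.3), we also have $Y_{N_n}(t_n)\le(1+K)/n$.

By Corollary 3.2, a subsequence of $T(t_n)$ converges to some $\bar T>0$. If $h>0$, then $\mathcal D(t_n)\to0$ forces $\bar T=T_e$. Proposition 4.2 now gives $(\bar\beta,\bar\mu)\in\mathfrak D$, with $\bar\beta=1/\bar T$, such that $\mathcal A_{\bar\beta,\bar\mu}(t_n)\to0$ along a further subsequence. By (4.1),
$$\mathcal L(\beta^*,\mu^*)-\mathcal L(\bar\beta,\bar\mu)=\lim_n\mathcal A_{\beta^*,\mu^*}(t_n)\ge0.$$
Proposition 4.1 implies $(\bar\beta,\bar\mu)=(\beta^*,\mu^*)$. The function $\mathcal A_{\beta^*,\mu^*}$ is nonincreasing in time, so it tends to zero.

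Statement 1 follows from (3.1) and (B.1). Statement 2 is part of Proposition 4.2, and statement 3 follows from Scheffé's lemma. Finally, $\varepsilon$ is locally bounded and $o(x)$, while the mass is constant. Hence $\int\varepsilon f\,dx\to\int\varepsilon M^*\,dx$, which gives statement 4. ∎

For the classical equation, the theorem reads as follows.

**Corollary 4.4.** Let $a$ and $b$ be independent of $T$ and satisfy Conditions 3 and 4. Suppose that they are in detailed balance with a positive continuous function $Q$ on $[0,\infty)$. Assume that $-x^{-1}\log Q(x)\to\mu_s\in\mathbb R$ and
$$\limsup_{x\to\infty}\ \sup_{0<y<1}\frac{e^{\mu_sy}Q(x)}{Q(x-y)}\le1.$$
Put $\rho_s=\int xQe^{\mu_sx}\,dx\in(0,\infty]$. Then every solution of (2.1) with mass $\rho$ behaves as follows.

- If $\rho\le\rho_s$, it converges in $L^1((1+x)dx)$ to the unique equilibrium $Qe^{\mu x}$ of mass $\rho$.
- If $\rho>\rho_s$, it converges in $L^1(dx)$ to $Qe^{\mu_sx}$.

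In both cases, the relative entropy with respect to the limit tends to zero.

*Proof.* Apply Theorem 4.3 with $\varepsilon\equiv0$, $h=0$ and $s=\log Q+\mu_sx$. If $\mu^*<0$, then $M^*$ has mass $\rho$, so $\rho<\rho_s$. If $\mu^*=0$, then $M^*$ has mass $\rho_s$, and $\rho_s\le\rho$. ∎

**Example 4.5.** Consider Example 2.2 in an isolated vessel. The function
$$T\mapsto C_VT+\int\varepsilon(x)Q(x,T)\,dx$$
increases continuously from $0$ to $\infty$. It therefore takes the value $U^0$ at a unique temperature $T_s$. Put $\rho_s(U^0)=\int xQ(x,T_s)\,dx$.

At $(1/T_s,0)$, we have $\partial_\beta\mathcal L=0$, and the left derivative in $\mu$ is $\rho_s(U^0)-\rho$. If $\rho\ge\rho_s(U^0)$, this point is the minimizer by convexity. Then $T\to T_s$, $f\to Q(\cdot,T_s)$, and exactly the excess mass is lost.

If $\rho<\rho_s(U^0)$, statements 2 and 4 of Theorem 4.3 exclude $\mu^*=0$, so no mass is lost. Thus the critical mass of an isolated system is a function of its energy.

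### 4.3. Further remarks

In the finite networks of [8], the Legendre function blows up at the boundary of its domain, and its minimizer satisfies every conservation law. Here it can be finite at $\mu=0$. The relation $\mu^*m=0$ is the complementarity condition for the constraint $\mu\le0$, with the lost mass as the multiplier.

The zero density is also an equilibrium, and it plays the role of a boundary equilibrium of a finite network. Proposition 4.2 excludes it without any prior lower bound on the solution. This is why the result is global. Uniqueness of solutions is not used.

The theorem has limits. It assumes finite initial entropy and gives no rate of convergence. Conditions 3 and 4 also require the same exponent $\lambda$, so product kernels $x^py^q+x^qy^p$ with $p,q>0$ are not covered.

## 5. Conclusion

We have determined the long-time limit of the continuous coagulation–fragmentation equation with detailed balance and weak fragmentation, for isothermal, isolated and heat-exchanging systems. Under Conditions 1–4:

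1. solutions exist, and all of them conserve mass and dissipate the availability function (Propositions 2.3 and 3.3, Theorem 3.1);
2. the shifted Legendre function has a unique minimizer (Proposition 4.1);
3. the corresponding equilibrium attracts every solution in relative entropy, and mass is lost only at saturation (Theorem 4.3).

Natural next steps are measure-valued initial data and models in which each cluster has its own temperature.

## Appendix A. Notation

We write $x\wedge y=\min(x,y)$, $\log_+p=\max(\log p,0)$ and $\log_-p=\max(-\log p,0)$. Integrals without limits are over $(0,\infty)$. The functions $\eta$ and $\Psi$ are extended to zero arguments by lower semicontinuity and may equal $+\infty$. The letters $K$ and $c$ denote positive constants that may change from line to line.

## Appendix B. Related basic knowledge

For $p,q\ge0$ and $\theta,\delta>0$, we have
$$(\sqrt p-\sqrt q)^2\le\eta(p|q)\le\Psi(p,q),\tag{B.1}$$
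$$\theta p\le\eta(p|q)+(e^\theta-1)q,\tag{B.2}$$
$$p-q\le p\log\frac pq\le\delta p+K_\delta\Psi(p,q),\qquad K_\delta=(1-e^{-\delta})^{-1}.\tag{B.3}$$
The first two lines are standard. For the upper bound in (B.3), note that $\log(p/q)>\delta$ implies $p\le K_\delta(p-q)$.

By (B.1) and the Cauchy–Schwarz inequality, if $p_n,q_n$ are bounded in $L^1$ and $\int\eta(p_n|q_n)\to0$, then $p_n-q_n\to0$ in $L^1$.

The function $\Psi$ is convex and homogeneous of degree one. Hence, for a weight $\chi\ge0$,
$$\Psi\Big(\int\chi p,\int\chi q\Big)\le\int\chi\,\Psi(p,q).\tag{B.4}$$

Finally, $\Delta\psi_N(x,y)=\int_0^x\int_0^y\psi_N''(u+v)\,dv\,du$ and $\psi_N''=\frac2N\mathbf 1_{(0,N)}$. Therefore
$$0\le\Delta\psi_N(x,y)\le\frac2N(x\wedge N)(y\wedge N).\tag{B.5}$$

## Appendix C. Proofs of the main results

### C.1. The proof of Theorem 3.1

We truncate the logarithm, as is customary in kinetic theory, and dominate the resulting errors.

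Let $\vartheta(t)=1/T(t)$ and $E(t)=\int\varepsilon f\,dx$. Both are locally Lipschitz by Proposition 2.3. Put $M=M_{\vartheta(t),-1}$ and $u=f/M$. For $k\ge1$, define
$$\ell_k(r)=\max\big(-k,\min(k,\log r)\big),\qquad\eta_k(r)=\int_1^r\ell_k,\qquad H_k(t)=\int M\eta_k(u)\,dx.$$
Then $\eta_k(r)$ increases to $\eta(r|1)$ as $k\to\infty$. Also $r\ell_k(r)-\eta_k(r)=r_k-1$, where $r_k$ is the point of $[e^{-k},e^k]$ nearest to $r$.

For almost every $x$, the map $t\mapsto f(t,x)$ is absolutely continuous. Since $\ell_k$ is bounded, the chain rule and (2.4) give
$$H_k(t_1)-H_k(t_0)=-\frac12\int_{t_0}^{t_1}\!\!\iint J_k\,dx\,dy\,dt+\int_{t_0}^{t_1}\dot\vartheta\int\varepsilon M(u_k-1)\,dx\,dt.\tag{C.1}$$
Here, with $v=u(x)$, $v'=u(y)$ and $v''=u(x+y)$,
$$J_k=W\,\big[\ell_k(v)+\ell_k(v')-\ell_k(v'')\big],\qquad W=aM(x)M(y)(vv'-v'').$$
Pointwise, $J_k\to\Psi(af(x)f(y),bf(x+y))$ in $[0,\infty]$. We now bound $J_k$ from below, independently of $k$. By symmetry, assume $y\le x$.

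*Case $W>0$.* Here $v''<vv'$, so $\ell_k(v'')\le\ell_k(v)_++\ell_k(v')_+$. The bracket in $J_k$ is therefore at least $-\log_-v-\log_-v'$. Since $r\log_-r\le1$,
$$-J_k\le a\big[M(x)f(y)+f(x)M(y)\big].$$

*Case $W<0$.* Here $v''>vv'$. We claim that the bracket is at most $\log_+v'+\log_-v''$. This is clear if $\ell_k(v)\le\ell_k(v'')$. Otherwise $v>v''$, so $v'<1$, and there are two possibilities.

- If $v'\ge e^{-k}$, the bracket is at most $\log(v/v'')+\log v'<0$.
- If $v'<e^{-k}$, then $\ell_k(v)+\ell_k(v')\le0$, and the bracket is at most $\log_-v''$.

This proves the claim. Since $\log_+v'\le f(y)+K(1+y)$, we obtain
$$-J_k\le bf(x+y)\big[f(y)+K(1+y)\big]+bM(x+y).$$

Both bounds are integrable over $\{y\le x\}$, locally uniformly in time. This follows from (2.4), the bounds $a\le Kw(x)w(y)$ and $g\le Kw$, and $\|M\|_w<\infty$.

Now let $k\to\infty$ in (C.1). Use monotone convergence for $H_k$ and Fatou's lemma for $J_k$. The last term converges by domination, because $|u_k-1|\le|u-1|$. Writing $H=\int\eta(f|M)\,dx$, we find
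$$H(t_1)+\int_{t_0}^{t_1}D\,dt\le H(t_0)+\int_{t_0}^{t_1}\dot\vartheta\Big(E-\int\varepsilon M\,dx\Big)dt.$$
Taking $t_0=0$ shows that $H$ is always finite.

Next, substitute
$$H=C_V\log T-S+\vartheta E+\rho+P(\vartheta,-1),\qquad\frac d{dt}P(\vartheta,-1)=-\dot\vartheta\int\varepsilon M\,dx.$$
Since $\dot U=C_V\dot T+\dot E$, this gives
$$S(t_1)-S(t_0)\ge\int_{t_0}^{t_1}\Big(D+\frac{\dot U}T\Big)dt.$$
For $(\beta,\mu)\in\mathfrak D$, we have $(1/T-\beta)\dot U=h(T-T_e)^2/(TT_e)$. The theorem follows from (3.2). ∎

### C.2. The proof of Proposition 3.3

We use the weak compactness method of Stewart [12].

*Approximation.* Multiply $a$ and $b$ by the indicator of $\{x\wedge y>1/n,\ x+y<n\}$. The resulting rates $a_n,b_n$ satisfy Conditions 1–3 with the same bounds.

The truncated system is a locally Lipschitz differential equation for $(f,U)\in L^1(w\,dx)\times\mathbb R$ on the open set $\{T>0\}$. It preserves nonnegativity, because its loss term is $f$ times a bounded rate. It changes $f$ only on $(1/n,n)$, so Corollary 3.2 makes its solution $(f_n,T_n)$ global. The bounds of that corollary are uniform in $n$.

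*Compactness.* Fix $t_1>0$. By (3.3) and Gronwall's lemma, $\int_N^\infty xf_n\,dx\to0$ as $N\to\infty$, uniformly in $n$ and $t\le t_1$.

For small sizes, take $\varphi_\delta(x)=(x^{-\alpha}-\delta^{-\alpha})_+$, which is an admissible test function for the truncated system. Since $0\le-\Delta\varphi_\delta\le2\varphi_\delta(x\wedge y)$,
$$\frac d{dt}\int\varphi_\delta f_n\,dx\le2\int(1+x)f_n\,dx\int_0^\delta wg\,dy.$$
Hence $\int\varphi_\delta f_n\,dx\to0$ as $\delta\to0$, with the same uniformity. For every measurable set $E$,
$$\int_Ewf_n\,dx\le\int\varphi_\delta f_n\,dx+(\delta^{-\alpha}+N)\int_Ef_n\,dx+\int_N^\infty xf_n\,dx.$$
By the Dunford–Pettis theorem, the functions $wf_n(t)$ lie in a weakly compact subset of $L^1$.

By (2.3) and (2.4), $T_n$ and $f_n$ are uniformly Lipschitz in time, the latter with values in $L^1$. A diagonal subsequence therefore satisfies $T_n\to T$ locally uniformly and $wf_n(t)\rightharpoonup wf(t)$ for every $t$.

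*Passage to the limit.* For bounded $\varphi$, the functions
$$\frac{a_n(x,y,T_n)\,\Delta\varphi(x,y)}{w(x)w(y)},\qquad\frac1{w(x)}\int_0^xb_n(x-y,y,T_n)\,\Delta\varphi(x-y,y)\,dy$$
are uniformly bounded and converge almost everywhere. By Egorov's theorem, their integrals against $wf_n\otimes wf_n$ and $wf_n$, respectively, converge. Thus the time-integrated form of (2.3) holds in the limit for all bounded $\varphi$, which is (2.1). Since $|\varepsilon|\le Kw$, (2.2) also passes to the limit. ∎

### C.3. The proof of Proposition 4.2

Write $Q_n=Q(\cdot,T_n)$, $u_n=f_n/Q_n$ and $D_n=D(f_n,T_n)$. Note that $D_n\to0$. On each interval $[0,R]$, the functions $Q_n$ converge uniformly to the positive continuous function $Q(\cdot,\bar T)$. Hence $u_n$ is bounded in $L^1(0,R)$. Pass to a subsequence such that $u_n\,dx$ converges vaguely on $[0,\infty)$ to a measure $\pi$.

**Step 1: bounded sizes.** For $0\le\chi\in C_c(0,1)$, define
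$$p_n=\int\chi u_n\,dy,\qquad q_n(x)=\int\chi(y)u_n(x+y)\,dy.$$
Then $p_n\to p=\int\chi\,d\pi$. The functions $q_n$ are equicontinuous on $[0,R]$, so they converge uniformly there to $q(x)=\int\chi(z-x)\,\pi(dz)$.

By Condition 1,
$$D_n=\frac12\iint aQ_n(x)Q_n(y)\,\Psi\big(u_n(x)u_n(y),u_n(x+y)\big)\,dx\,dy.$$
By Condition 4, the weight $aQ_n(x)Q_n(y)$ is bounded below on $(0,R)\times\operatorname{supp}\chi$. Hence (B.4) gives
$$\int_0^R\Psi(p_nu_n,q_n)\,dx\le K_{R,\chi}D_n\to0.\tag{C.2}$$
In particular, $p_nu_n\to q$ in $L^1(0,R)$ for every $R$. There are two cases.

*Case A: $p=0$ for every $\chi$.* Then $q\equiv0$ for every $\chi$, so $\pi$ vanishes on $(0,\infty)$. Set $\bar M=0$.

*Case B: $p>0$ for some $\chi$.* Then $u_n$ converges in every $L^1(0,R)$ to the continuous function $\bar u=q/p$. Applying (C.2) to all $\chi$ gives
$$\bar u(x+y)=\bar u(x)\bar u(y)\qquad(x\ge0,\ 0\le y\le1).$$
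Since $\bar u$ does not vanish identically on $(0,1)$, we have $\bar u(0)=1$. By iteration, the identity holds for all $x,y\ge0$. Hence $\bar u(x)=e^{\bar\mu x}$ for some $\bar\mu\in\mathbb R$. Set $\bar M=M_{1/\bar T,\bar\mu}$.

In both cases, $\int_0^Rxf_n\,dx\to\int_0^Rx\bar M\,dx$. Therefore $m=\rho-\int x\bar M\,dx\ge0$, and
$$\lim_n\int_R^{N_n}xf_n\,dx=\lim_n\int_R^\infty xf_n\,dx=m_R:=m+\int_R^\infty x\bar M\,dx.\tag{C.3}$$

In Case B, $\bar M$ has finite mass, so it is integrable and $\bar\mu\le0$. For a weight $\chi$ with $p>0$, the functions $M_n=Q_nq_n/p_n$ converge uniformly to $\bar M$ on $[0,R]$. By (C.2) and (B.1), $\int_0^R\eta(f_n|M_n)\,dx\to0$. Since
$$\eta(f_n|\bar M)-\eta(f_n|M_n)=f_n\log(M_n/\bar M)+\bar M-M_n,$$
we conclude that
$$\int_0^R\eta(f_n|\bar M)\,dx\to0\qquad\text{for every }R.\tag{C.4}$$

**Step 2: a pointwise inequality for large sizes.** Let $\langle\cdot\rangle$ denote the average over $y\in[1/4,3/4]$. Fix $R_0\ge2$ with $\omega(R_0)\le1$. For $x\ge R_0$, define
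$$r_n(x,y)=f_n(x-y)\,u_n(y)\,\frac{Q_n(x)}{Q_n(x-y)},\qquad d_n(x)=\big\langle\Psi(f_n(x),r_n(x,y))\big\rangle.$$

For the pair of sizes $(x-y,y)$, detailed balance gives $af_n(x-y)f_n(y)=br_n$. Conditions 2 and 4 give
$$b=a\,Q_n(y)\frac{Q_n(x-y)}{Q_n(x)}\ge cx^\lambda\qquad(x\ge R_0,\ 1/4\le y\le3/4).$$
Thus $\int_{R_0}^\infty x^\lambda d_n\,dx\le KD_n$, and so
$$\int_{R_0}^\infty d_n\,dx\to0,\qquad\int_{R_0}^{N_n}xd_n\,dx\le KN_n^{1-\lambda}D_n\to0.\tag{C.5}$$

Define
$$\gamma_n=\begin{cases}\log\big(\langle u_n\rangle+1/n\big)&\text{in Case A},\\ \bar\mu/2+\log\langle u_ne^{-\bar\mu y}\rangle&\text{in Case B}.\end{cases}$$
By Jensen's inequality, $\langle\log u_n\rangle\le\gamma_n$. By Step 1, $\gamma_n\to-\infty$ in Case A and $\gamma_n\to\bar\mu/2$ in Case B.

Put $\tilde f_n(x)=\langle f_n(x-y)\rangle$. For $x\ge R\ge R_0$, Jensen's inequality also gives
$$\langle\log r_n\rangle\le\log\tilde f_n(x)+\gamma_n+\omega(R).$$
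Apply the upper bound in (B.3) with $p=f_n(x)$ and $q=r_n(x,y)$, and average over $y$. For almost every $x\ge R$ and every $\delta>0$, we obtain
$$f_n\log\frac{f_n}{\tilde f_n}\le\big(\gamma_n+\omega(R)+\delta\big)f_n+K_\delta d_n.\tag{C.6}$$

**Step 3: the mass of large clusters.** By (B.3), the left side of (C.6) is at least $f_n-\tilde f_n$. A change of variables gives
$$\int_R^{N_n}x\tilde f_n\,dx=\Big\langle\int_{R-y}^{N_n-y}(x+y)f_n(x)\,dx\Big\rangle\le\int_{R-1}^{N_n}xf_n\,dx+\frac\rho{R-1}.$$
Multiplying (C.6) by $x$ and integrating over $(R,N_n)$ therefore yields
$$\big(-\gamma_n-\omega(R)-\delta\big)\int_R^{N_n}xf_n\,dx\le\int_{R-1}^Rxf_n\,dx+\frac\rho{R-1}+K_\delta\int_R^{N_n}xd_n\,dx.$$

The right side is bounded in $n$. In Case A, (C.3) gives $m_R=\rho>0$, so the left side tends to $+\infty$. Hence Case A cannot occur.

In Case B, let $n\to\infty$ and use (C.3) and (C.5):
$$\big(-\bar\mu/2-\omega(R)-\delta\big)m_R\le\int_{R-1}^Rx\bar M\,dx+\frac\rho{R-1}.$$
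Letting $R\to\infty$ and then $\delta\to0$ gives $-\bar\mu m\le0$. Since $\bar\mu\le0$ and $m\ge0$, we have $\bar\mu m=0$.

**Step 4: the entropy of large clusters.** We have $\tilde f_n\le2\int f_n\,dx\le K$, and $\gamma_n$ is bounded above. Thus (C.6) with $\delta=1$ gives
$$f_n\log f_n\le Kf_n+K_1d_n\qquad\text{on }(R_0,\infty),$$
with $K$ independent of $n$. Now
$$\eta(f_n|\bar M)=f_n\log f_n+f_nG(\cdot,\bar T)-\bar\mu xf_n-f_n+\bar M.$$
By (C.3) and (C.5), for $R\ge R_0$,
$$\limsup_n\int_R^\infty\eta(f_n|\bar M)\,dx\le\frac{K\rho}R+\rho\sup_{x\ge R}\frac{|G(x,\bar T)|}x-\bar\mu m_R+\int_R^\infty\bar M\,dx.$$
As $R\to\infty$, the right side tends to $-\bar\mu m=0$. Together with (C.4), this proves the proposition. ∎
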